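\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\He}{^{\mathrm{H}}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\hh}{\widehat{\mathbf{h}}}
\newcommand{\htil}{\widetilde{\mathbf{h}}}
\newcommand{\gh}{\widehat{g}}
\newcommand{\np}{n_{\mathrm{p}}}
\newcommand{\eul}{\epsilon_1^{\mathrm{ul}}}

\begin{document}

\title{Short Packets over Massive MIMO:\\
An Elementary Proof that the Error Probability Vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short packets leave little room for pilots, so the users of a Massive MIMO
system may have to share them. \"Ostman, Lancho, Durisi, and Sanguinetti
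proved that, with minimum mean-square error (MMSE) combining and
asymptotically linearly independent channel covariance matrices, the error
probability at a fixed blocklength nevertheless vanishes as the number $M$
of antennas grows. Their proof rests on an almost-sure large-system analysis.
We give a short, self-contained proof of this theorem under the same
hypotheses. It consists of completing a square, computing a Gaussian
variance, and using the volume of a ball. Orthogonal and shared pilots are
handled at once. The proof yields an explicit bound that holds at finite
$M$, decays as $1/M$, and depends on the code parameters only through the
rate. The argument also covers any number of users in the uplink, as well as
the two-user downlink.
\end{abstract}

\section{Introduction}\label{sec:intro}
In ultra-reliable low-latency communications (URLLC), a packet is often too
short to see more than one realization of the fading. Reliability must then
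come from the antenna array. This points to Massive MIMO (multiple-input
multiple-output), in which a base station (BS) with $M\gg1$ antennas
separates its user equipments (UEs) by linear
processing~\cite{marzetta10}. The BS, however, learns the channels from
pilots, and UEs that share a pilot contaminate each other's estimates. One
is thus led to ask whether antennas alone can remove all decoding errors
when both the pilot length and the blocklength are fixed.

\"Ostman, Lancho, Durisi, and Sanguinetti~\cite[Th.~4]{ostman21} showed that
they can, provided that the BS uses minimum mean-square error (MMSE)
combining and the covariance matrices of the UEs are asymptotically linearly
independent. The purpose of this paper is to give a simpler proof of their
theorem.

\subsection{Prior Art}
For uncorrelated fading, pilot contamination caps the ergodic
rate~\cite{marzetta10}. Bj\"ornson, Hoydis, and
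Sanguinetti~\cite{bjornson18} showed that MMSE combining removes this cap
when the covariance matrices are asymptotically linearly independent. They
did so by finding an almost-sure deterministic equivalent of the
signal-to-interference-plus-noise ratio (SINR). They also explained the
result by noting that MMSE combining outperforms zero forcing.

The proof in~\cite[App.~D]{ostman21} builds on this analysis. It expands the
combiner through two uses of the matrix inversion lemma, and applies a trace
lemma to the signal, interference, and noise terms in turn. It imports the
linear growth of the SINR from~\cite[App.~B]{bjornson18}. Finally, it takes
the noiseless limit of the random-coding union bound with parameter $s$
(RCUs)~\cite{martinez11}. No rate of convergence is given.

The work closest in spirit to ours concerns estimation errors and ergodic
rates. Neumann, Joham, and Utschick~\cite{neumann17} showed that the
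mean-square error of the detected symbols vanishes under linear
independence. With Wiese, they studied \emph{bilinear equalizers}, i.e.,
combiners obtained by applying a deterministic matrix to the pilot
observation~\cite{neumann18}. They computed the second moments of these
combiners, optimized over the $M^2$ entries of the matrix, and proved that
the optimal SINR grows linearly in $M$. An explicit two-UE form of the
optimizer appears in~\cite{sanguinetti18}, and a recent variant is analyzed
by means of the trace lemma in~\cite{wennemo26}. The idea of canceling
contamination using channel statistics alone goes back at least
to~\cite{ashikhmin12}.

\subsection{Contributions}
We reduce the theorem to a statement about one scalar, namely the gain
$\gh\in[0,1]$ that the decoder assumes at the output of the combiner. The
proof has two parts.
\begin{enumerate}
\item Given the pilot observation, the error probability is at most a
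constant times $1-\gh$. This follows from a one-line identity for the
combiner and a volume bound for the decoder.
\item The mean of $1-\gh$ is $O(1/M)$. To see this, we compare the MMSE
combiner with a single test vector, built from the component of one
covariance matrix that is orthogonal to the other.
\end{enumerate}
No matrix inverse is expanded, no random-matrix limit is taken, and no
formula for the channel estimates is needed. Nothing is imported
from~\cite{ostman21} or~\cite{bjornson18} except the model.

The ingredients have the following origins. The test vector is a bilinear
equalizer in the sense of~\cite{neumann18}, and the second part can be read
as a finite-$M$ form of the conclusion of~\cite{neumann17}. Because the
vector serves only for comparison, we can skip the optimization and the
asymptotic analysis carried out in~\cite{neumann18}. The decoder bound
combines the truncated union bound of~\cite[Th.~16]{polyanskiy10} with a
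volume estimate familiar from~\cite{poltyrev94}. That only the power of the
disturbance matters is the theme of~\cite{lapidoth96}. Our contribution is
the short route through these ideas and the explicit
bound~\eqref{eq:main} to which it leads. We do not revisit the saddlepoint
approximation or the maximum-ratio analysis of~\cite{ostman21}.

\subsection{Paper Outline and Notation}
Section~\ref{sec:fbl} bounds the error probability over a scalar channel.
Section~\ref{sec:two} describes the two-UE model and establishes the main
theorem, whose complete proof consists of Section~\ref{sec:data}, one
paragraph of Section~\ref{sec:asym}, and Appendices~A and~B.
Section~\ref{sec:ext} contains extensions, and Section~\ref{sec:concl}
concludes.

We write $\CN(\mb 0,\mb R)$ for the circularly symmetric Gaussian law with
covariance matrix $\mb R$, and $(\cdot)\He$ for the conjugate transpose. The
Euclidean, spectral, and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_2$, and
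$\|\cdot\|_F$. The relation $\mb A\preceq\mb B$ means that $\mb B-\mb A$ is
positive semidefinite. For a complex random variable $a$, we set
$\Var(a)=\E|a-\E a|^2$.

\section{A Second-Moment Bound on the Error Probability}\label{sec:fbl}
To convey $b\ge1$ bits in $n$ channel uses, draw $m=2^b$ codewords
$\mb q_1,\dots,\mb q_m$ independently from $\CN(\mb 0,\rho\mb I_n)$. By
symmetry, we may suppose that $\mb q_1$ is sent. The receiver observes
$\mb y\in\mathbb C^n$, believes the channel gain to be $\gh$, and applies
the scaled nearest-neighbor (SNN) rule
\begin{equation}\label{eq:snn}
  \widehat{\jmath}=\arg\min_j\|\mb y-\gh\,\mb q_j\|.
\end{equation}
Ties are counted as errors, and the error probability $\epsilon$ is averaged
over the codebook. Everything that the decoder does not model is collected
in the \emph{residual} $\mb e=\mb y-\gh\,\mb q_1$.

\begin{theorem}\label{thm:snn}
Let $\gh\neq0$ be deterministic, and let $(\mb q_1,\mb e)$ be independent of
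$(\mb q_2,\dots,\mb q_m)$. Then
\begin{equation}\label{eq:snnbound}
  \epsilon\le 3\cdot2^{b/n}\,\frac{\E\|\mb e\|^2}{n\rho|\gh|^2}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~A.
\end{IEEEproof}
The residual need not be Gaussian, and it may depend on $\mb q_1$. Channel
estimation errors therefore require no separate treatment.

\section{The Two-UE Single-Cell Scenario}\label{sec:two}
We adopt the model of~\cite[Sec.~III]{ostman21}. Two single-antenna UEs
transmit with power $\rho>0$ to a BS with $M$ antennas and noise variance
$\sigma^2>0$. The channels $\mb h_i\sim\CN(\mb 0,\mb R_i)$, $i=1,2$, are
independent and stay fixed during a packet. The BS knows $\mb R_1$ and
$\mb R_2$, which may be singular. Our bounds involve three numbers:
\begin{equation}\label{eq:params}
\begin{gathered}
  \nu=\sigma^2/\rho,\qquad \Lambda=\nu+\|\mb R_1+\mb R_2\|_2,\\
  \Delta=\min_{\lambda\in\mathbb R}\|\mb R_1-\lambda\mb R_2\|_F^2 .
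\end{gathered}
\end{equation}

\subsection{Uplink pilot transmission}
UE~$i$ sends a pilot $\bm\phi_i\in\mathbb C^{\np}$ with
$\|\bm\phi_i\|^2=\np$, and the BS receives
\begin{equation}\label{eq:pilot}
  \mb Y=\sqrt\rho\,\mb h_1\bm\phi_1\He+\sqrt\rho\,\mb h_2\bm\phi_2\He+\mb N,
\end{equation}
where $\mb N$ is independent of the channels and has independent
$\CN(0,\sigma^2)$ entries. The cases considered in~\cite{ostman21} are
$\bm\phi_1\He\bm\phi_2=0$ and $\bm\phi_1=\bm\phi_2$. We allow any two
pilots.

The MMSE channel estimate is $\hh_i=\E[\mb h_i\mid\mb Y]$.\footnote{The
closed form displayed in~\cite[Sec.~III-A]{ostman21} equals this conditional
mean once the pilot in the product $\mb Y\bm\phi_i$ is scaled to unit norm.
The covariance matrix $\bm\Phi_i$ is the one stated there.} We use only the
basic facts about Gaussian conditioning. The estimate is a linear function
of $\mb Y$, and the error $\htil_i=\mb h_i-\hh_i$ has zero mean and is
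independent of $\mb Y$. Their covariance matrices, $\bm\Phi_i$ and
$\mb C_i$, add up to $\mb R_i$.

\subsection{Uplink data transmission}\label{sec:data}
The UEs use independent Gaussian codebooks as in Section~\ref{sec:fbl}. For
$k=1,\dots,n$, the BS receives
\begin{equation}
  \mb r[k]=\mb h_1x_1[k]+\mb h_2x_2[k]+\mb z[k],
\end{equation}
where $\mb z[k]\sim\CN(\mb 0,\sigma^2\mb I_M)$ is independent noise. It
forms $y[k]=\mb u\He\mb r[k]$ using the MMSE combiner
\begin{equation}\label{eq:mmse}
  \mb u=\mb S^{-1}\hh_1,\qquad
  \mb S=\hh_1\hh_1\He+\hh_2\hh_2\He+\mb Z.
\end{equation}
It then decodes by~\eqref{eq:snn} with $\gh=\mb u\He\hh_1$. We denote by
$\eul$ the resulting error probability of UE~1, averaged over the fading,
the noise, and the codebooks.

In~\cite{ostman21}, $\mb Z=\bm\Phi_1+\bm\Phi_2+\nu\mb I_M$, whereas
in~\cite{bjornson18}, $\mb Z=\mb C_1+\mb C_2+\nu\mb I_M$. To cover both
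choices, we let $\mb Z$ be any deterministic Hermitian matrix with
\begin{equation}\label{eq:Z}
  \nu\mb I_M\preceq\mb Z\preceq\Lambda\mb I_M .
\end{equation}

Since $\mb S\mb u=\hh_1$, the gain $\gh=\mb u\He\mb S\mb u$ is real.
Inserting the definition of $\mb S$ gives
$\gh=\gh^2+|\mb u\He\hh_2|^2+\mb u\He\mb Z\mb u$, that is,
\begin{equation}\label{eq:key}
  |\mb u\He\hh_2|^2+\mb u\He\mb Z\mb u=\gh\,(1-\gh).
\end{equation}
In particular, $0\le\gh\le1$. The residual has entries
\[
  e[k]=\mb u\He\bigl(\htil_1x_1[k]+\mb h_2x_2[k]+\mb z[k]\bigr).
\]
Given $\mb Y$, the vector $\mb u$ is fixed and the three summands are
uncorrelated. Hence
\begin{align}
  \frac{\E[\|\mb e\|^2\mid\mb Y]}{n\rho}
  &=|\mb u\He\hh_2|^2+\mb u\He(\mb C_1+\mb C_2+\nu\mb I_M)\mb u\notag\\
  &\le\frac{\Lambda}{\nu}\,\gh\,(1-\gh),\label{eq:res}
\end{align}
by~\eqref{eq:key} and the inequalities
$\mb C_1+\mb C_2+\nu\mb I_M\preceq\Lambda\mb I_M\preceq(\Lambda/\nu)\mb Z$
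and $\Lambda\ge\nu$.

\subsection{Asymptotic Analysis as $M\to\infty$}\label{sec:asym}
We now let $M$ grow while $b$, $n$, $\np$, $\rho$, and $\sigma^2$ stay
fixed. The hypotheses of~\cite[Th.~4]{ostman21} are as follows.

\begin{assumption}\label{as:1}
Both matrices satisfy $\liminf_M\tr(\mb R_i)/M>0$ and
$\limsup_M\|\mb R_i\|_2<\infty$.
\end{assumption}
\begin{assumption}\label{as:2}
For $(i,j)=(1,2)$ and $(i,j)=(2,1)$,
\[
  \liminf_M\ \inf_{\lambda\in\mathbb R}\ \frac1M
  \|\mb R_i-\lambda\mb R_j\|_F^2>0.
\]
\end{assumption}
All that we need from them is that $\Lambda$ stays bounded and that
$\liminf_M\Delta/M>0$. The next lemma then shows that the gain approaches
one.

\begin{lemma}\label{lem:gain}
If $\Delta>0$, then $\E[1-\gh]\le2\Lambda^2/\Delta$.
\end{lemma}
\begin{IEEEproof}
See Appendix~B. There, $1-\gh$ is bounded by a quadratic cost, which is
evaluated at a vector that passes UE~1 and cancels UE~2 on average.
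\end{IEEEproof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
With the MMSE combiner~\eqref{eq:mmse}, for any two pilots and every $M$
such that $\Delta>0$,
\begin{equation}\label{eq:main}
  \eul\le 8\cdot2^{b/n}\,\frac{\Lambda^3}{\nu\Delta}.
\end{equation}
Consequently, under Assumptions~\ref{as:1} and~\ref{as:2}, we have
$\eul=O(1/M)$. In particular, $\eul\to0$ as $M\to\infty$, whether the pilots
are orthogonal or identical.
\end{theorem}
\begin{IEEEproof}
Let $P$ be the error probability given $\mb Y$, and put
$c=3\cdot2^{b/n}\Lambda/\nu\ge3$. Theorem~\ref{thm:snn}, applied
conditionally on $\mb Y$, and~\eqref{eq:res} give
\[
  \gh P\le c\,(1-\gh).
\]
This inequality also holds, trivially, when $\gh=0$. Adding
$(1-\gh)P\le1-\gh$, we obtain $P\le(1+c)(1-\gh)\le\frac43c\,(1-\gh)$.
Taking expectations and using Lemma~\ref{lem:gain} proves~\eqref{eq:main}.
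Under the two assumptions, $\Lambda^3/\Delta=O(1/M)$.
\end{IEEEproof}

The right-hand side of~\eqref{eq:main} depends on $b$ and $n$ only through
the rate $b/n$. The error probability thus vanishes even if the rate grows
with $M$, as long as $\log_2M-b/n\to\infty$.

The argument in~\cite{ostman21} is phrased in terms of the RCUs upper bound
on $\eul$, which is the quantity plotted there. For $s>0$, this bound is
\begin{equation}\label{eq:rcus}
  \mathbb P\Bigl[\sum_{k=1}^n\imath_s[k]\le\log\frac{m-1}{U}\Bigr],
\end{equation}
where $U$ is uniform on $[0,1]$ and independent of everything else, and
\[
  \imath_s[k]=-s|e[k]|^2+\frac{s|y[k]|^2}{1+s\rho\gh^2}
  +\log(1+s\rho\gh^2).
\]
Our estimates show that it vanishes as well.

\begin{corollary}
Under Assumptions~\ref{as:1} and~\ref{as:2}, the probability~\eqref{eq:rcus}
tends to zero for $s=\sqrt M$, and hence also after optimization over $s$.
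\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lem:gain} and~\eqref{eq:res}, both $\E[1-\gh]$ and
$\E\|\mb e\|^2$ are $O(1/M)$. Thus $\gh\to1$ and $s\|\mb e\|^2\to0$ in
probability, so that
\[
  \sum_{k=1}^n\imath_s[k]\ge n\log(1+s\rho\gh^2)-s\|\mb e\|^2\to\infty
\]
in probability. The threshold in~\eqref{eq:rcus} is almost surely finite,
and its law does not depend on $M$.
\end{IEEEproof}

\section{Massive MIMO Networks and the Downlink}\label{sec:ext}
The possibility of treating more UEs and the downlink is mentioned without
proof in~\cite[Sec.~III-E]{ostman21}. We supply both extensions here.
Neither is needed for Theorem~\ref{thm:main}.

\subsection{Uplink}
Suppose that the BS hears $K$ UEs in total, from its own cell and from other
cells. It uses multicell MMSE combining, i.e.,~\eqref{eq:mmse} with
$\mb S=\sum_{i=1}^K\hh_i\hh_i\He+\mb Z$. Let $\mathcal P$ be the set of UEs
$i\ge2$ whose pilots are not orthogonal to $\bm\phi_1$, and redefine
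\[
  \Lambda=\nu+\Bigl\|\sum_{i=1}^K\mb R_i\Bigr\|_2,\quad
  \Delta=\min_{\lambda_i\in\mathbb R}
  \Bigl\|\mb R_1-\sum_{i\in\mathcal P}\lambda_i\mb R_i\Bigr\|_F^2 .
\]
Then~\eqref{eq:main} holds with the same constant for every $\mb Z$
satisfying~\eqref{eq:Z}. To see this, replace each term that involves UE~2
by the sum of such terms over $i\ge2$. In Appendix~B, take
$\mb D=\mb R_1-\sum_{i\in\mathcal P}\lambda_i\mb R_i$ with the minimizing
coefficients. The only step to recheck is~\eqref{eq:means}. There, the mean
$\theta_i^*\tr(\mb D\mb R_i)/\Delta$, with
$\theta_i=\bm\phi_i\He\bm\phi_1/\np$, vanishes for every $i\ge2$. Indeed,
the trace is zero if $i\in\mathcal P$, and $\theta_i=0$ otherwise.

If $\mathcal P$ is empty, then
$\Delta=\|\mb R_1\|_F^2\ge(\tr\mb R_1)^2/M$. With orthogonal pilots,
Assumption~\ref{as:1} therefore suffices on its own.

\subsection{Downlink}
We return to two UEs. Let $\mb u_i=\mb S^{-1}\hh_i$ and
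$N_i=\E\|\mb u_i\|^2$. As in~\cite[Sec.~III-C]{ostman21}, the BS precodes
with $\mb w_i=\mb u_i/\sqrt{N_i}$, and UE~1 receives
\[
  y[k]=\mb h_1\He\mb w_1x_1[k]+\mb h_1\He\mb w_2x_2[k]+z[k].
\]
The codebooks are independent and Gaussian with power $\rho_{\mathrm{dl}}$,
and the noise has variance $\sigma_{\mathrm{dl}}^2$. Having no channel
estimate, the UE applies~\eqref{eq:snn} with the gain
$\E[\mb h_1\He\mb w_1]$.

\begin{theorem}\label{thm:dl}
Under Assumptions~\ref{as:1} and~\ref{as:2}, for any two pilots, the
downlink error probability of UE~1 is $O(1/M)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~C.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
We gave an elementary proof that MMSE combining drives the
finite-blocklength error probability to zero despite pilot contamination.
The error probability is controlled by the gap between one and the gain
assumed by the decoder. This gap is controlled, in turn, by the Frobenius
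distance from the covariance matrix of the desired UE to the span of those
of the contaminating UEs. The resulting bound explains the limit, but it is
not meant to be tight. For dimensioning a URLLC link at a practical value of
$M$, the RCUs bound and its saddlepoint approximation in~\cite{ostman21}
remain the appropriate tools.

\section*{Appendix A - Proof of Theorem~\ref{thm:snn}}
Condition on $(\mb q_1,\mb e)$. An error requires some $\mb q_j$, $j\ge2$,
to lie in the closed ball of radius $r=\|\mb e\|/|\gh|$ centered at
$\mb y/\gh$. This ball in $\mathbb C^n$ has volume $\pi^nr^{2n}/n!$, and the
density of $\mb q_j$ is at most $(\pi\rho)^{-n}$. By the union bound and
$n!\ge(n/3)^n$, the conditional error probability is at most
\[
  \min\Bigl\{1,\frac{2^br^{2n}}{\rho^n\,n!}\Bigr\}
  \le\min\{1,t^n\}\le t,\qquad
  t=\frac{3\cdot2^{b/n}r^2}{n\rho}.
\]
Taking the expectation of $t$ gives~\eqref{eq:snnbound}.

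\section*{Appendix B - Proof of Lemma~\ref{lem:gain}}
For every $\mb v\in\mathbb C^M$, expanding
$(\mb v-\mb u)\He\mb S(\mb v-\mb u)\ge0$ gives
$-\gh\le\mb v\He\mb S\mb v-2\operatorname{Re}(\mb v\He\hh_1)$.
Equivalently,
\begin{equation}\label{eq:cost}
  1-\gh\le|\mb v\He\hh_1-1|^2+|\mb v\He\hh_2|^2+\mb v\He\mb Z\mb v .
\end{equation}
We choose $\mb v$ so that the two quantities inside the absolute values have
zero mean.

Let $\mb D=\mb R_1-\lambda\mb R_2$, where $\lambda$ attains the minimum
in~\eqref{eq:params}. This matrix is Hermitian and is orthogonal to
$\mb R_2$ in the trace inner product. Thus $\tr(\mb D\mb R_2)=0$ and
$\tr(\mb D\mb R_1)=\tr(\mb D^2)=\Delta$. Set
\[
  \mb v=\frac{\mb D\mb p}{\Delta},\qquad
  \mb p=\frac{\mb Y\bm\phi_1}{\np\sqrt\rho}
       =\mb h_1+\theta\mb h_2+\frac{\mb N\bm\phi_1}{\np\sqrt\rho},
\]
where $\theta=\bm\phi_2\He\bm\phi_1/\np$ satisfies $|\theta|\le1$. The
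covariance matrix of $\mb p$ is
$\mb R_1+|\theta|^2\mb R_2+(\nu/\np)\mb I_M\preceq\Lambda\mb I_M$. The
covariance matrix $\mb V$ of $\mb v$ therefore satisfies
\begin{equation}\label{eq:V}
  \tr\mb V\le\Lambda\tr(\mb D^2)/\Delta^2=\Lambda/\Delta .
\end{equation}
Since $\mb v$ is a function of $\mb Y$, we have
$\E[\mb v\He\hh_i]=\E[\mb v\He\mb h_i]$. Hence
\begin{equation}\label{eq:means}
\begin{aligned}
  \E[\mb v\He\hh_1]&=\tr(\mb D\mb R_1)/\Delta=1,\\
  \E[\mb v\He\hh_2]&=\theta^*\tr(\mb D\mb R_2)/\Delta=0 .
\end{aligned}
\end{equation}

It remains to compute the variances. Both $\mb v$ and $\hh_i$ are linear in
$\mb Y$, so we can write $\mb v=\mb A\bm\xi$ and $\hh_i=\mb B\bm\xi$ with
$\bm\xi\sim\CN(\mb 0,\mb I)$. The random variables
$\xi_j^*\xi_l-\delta_{jl}$ are centered and orthonormal in $L^2$, because
the $\xi_j$ are independent with $\E\xi_j=\E\xi_j^2=0$, $\E|\xi_j|^2=1$, and
$\E|\xi_j|^4=2$. Therefore
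\begin{equation}\label{eq:var}
  \Var(\mb v\He\hh_i)=\|\mb A\He\mb B\|_F^2
  =\tr(\mb A\mb A\He\mb B\mb B\He)=\tr(\mb V\bm\Phi_i).
\end{equation}
Taking expectations in~\eqref{eq:cost} and using
\eqref{eq:V}--\eqref{eq:var}, together with
$\bm\Phi_1+\bm\Phi_2+\mb Z\preceq2\Lambda\mb I_M$, we conclude that
\[
  \E[1-\gh]\le\tr\bigl(\mb V(\bm\Phi_1+\bm\Phi_2+\mb Z)\bigr)
  \le\frac{2\Lambda^2}{\Delta}.
\]

\section*{Appendix C - Proof of Theorem~\ref{thm:dl}}
Let $\gh_i=\mb u_i\He\hh_i$ and $\eta=\max_i\E[1-\gh_i]$.
Lemma~\ref{lem:gain}, applied to each UE, gives $\eta=O(1/M)$. Take $M$
large enough that $\eta<1$. The identity~\eqref{eq:key} for each UE
and~\eqref{eq:Z} give $N_i\le\eta/\nu$ and
$\E|\hh_1\He\mb u_2|^2\le\eta$. Since $\htil_1$ is centered and independent
of $\mb Y$, with $\mb C_1\preceq\Lambda\mb I_M$, it follows that
\begin{align*}
  \Var(\mb h_1\He\mb u_1)&\le\E[(1-\gh_1)^2]+\Lambda N_1
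  \le(1+\Lambda/\nu)\,\eta,\\
  \E|\mb h_1\He\mb u_2|^2&\le\eta+\Lambda N_2\le(1+\Lambda/\nu)\,\eta .
\end{align*}
By the Cauchy--Schwarz inequality,
\[
  (1-\eta)^2\le(\E\gh_i)^2\le N_i\tr\bm\Phi_i\le N_iM\Lambda .
\]
Thus $N_i>0$, and $N_1/N_2\le M\Lambda\eta/(\nu(1-\eta)^2)=O(1)$.

Now multiply both the received signal and the assumed gain by $\sqrt{N_1}$,
which does not change the decision. The assumed gain becomes
$\E[\mb h_1\He\mb u_1]=\E\gh_1\ge1-\eta$. The residual power per symbol
becomes
\[
  \rho_{\mathrm{dl}}\Var(\mb h_1\He\mb u_1)
  +\rho_{\mathrm{dl}}\frac{N_1}{N_2}\E|\mb h_1\He\mb u_2|^2
  +\sigma_{\mathrm{dl}}^2N_1,
\]
which is $O(1/M)$. Theorem~\ref{thm:snn} completes the proof.

\end{document}
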